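# Complete Resonance Clustering in Globally Coupled Phase Oscillators with External Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonance clusters are analyzed in an infinite, globally coupled, periodically forced population of phase oscillators with Lorentzian frequencies. Clusters are known to be possible only at the frequencies $\omega_n=n\omega_1-(n-1)\omega_{\rm F}$. We prove the converse for narrow distributions: every integer $n$ carries a positive fraction of the population. The sizes are found asymptotically, with prefactors. They scale as $n^{-2}e^{-\sigma n}$ beyond the mutually entrained cluster and as $n^{-3}(\ln n)^{-2}e^{-\sigma n}$ beyond the forced one. As the oscillating state is continued to broad distributions, all clusters remain populated for almost all parameter values. The total resonant fraction vanishes at weak coupling and is asymptotic to $4\sqrt2F\Delta/(\pi K^2)$ at strong coupling $K$, where $F$ is the forcing amplitude and $\Delta$ the half-width. Resonance clustering is therefore strongest at intermediate coupling.

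## I. Introduction

A population of coupled oscillators can generate its own rhythm [1] or adopt that of an external signal. When the two tendencies compete, groups with different mean frequencies appear. Sakaguchi [2] found such groups in simulations of a phase model, at the frequencies
$$\omega_n=n\omega_1-(n-1)\omega_{\rm F},$$
where $\omega_1$ is the frequency of mutual entrainment and $\omega_{\rm F}$ that of the forcing. Kiss, Zhai, and Hudson [3] observed the clusters $n=2,3,4$ on an array of nickel electrodes and reported that they develop best at intermediate coupling. The collective states of the model were later analyzed by Antonsen et al. [4] and, with the Ott–Antonsen reduction [5], by Childs and Strogatz [6].

Less is known about the clusters themselves. Engelbrecht and Mirollo [7] proved that a periodic mean field can lock phase oscillators only at integer multiples of its frequency; the same quantization occurs in Josephson junctions [8]. This gives the resonance rule as a necessary condition. It does not give existence, because an allowed plateau can shrink to a point. Indeed, they explained in this way the absence of the even plateaus in a bimodal population. All plateaus, or spectral gaps, are known to be open for special equations such as Mathieu's [9], and for generic coefficients [10]. A self-consistent mean field, however, is neither explicit nor freely adjustable. To our knowledge, neither the existence of all the clusters nor their sizes have been established.

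In this paper we prove that all the clusters exist and determine their asymptotic sizes when the frequency distribution is narrow. Existence is then extended to broad distributions, and the strong-coupling law for the resonant fraction is derived. All results are analytical.

## II. Narrow Frequency Distributions

### A. Model Equations

In the frame of the forcing, an oscillator with natural frequency $\omega_{\rm F}+\omega$ obeys
$$\dot\theta=\omega+{\rm Im}(he^{-i\theta}),\qquad h=Kz+F.\tag{1}$$
Here $K,F>0$, and $z$ is the population average of $e^{i\theta}$. The density of $\omega$ is $g(\omega)=\Delta/\{\pi[(\omega-\Omega)^2+\Delta^2]\}$. Reflection of $\theta$ reverses the detuning $\Omega$, so we take $\Omega>0$. On the invariant Ott–Antonsen manifold [5,6],
$$\dot z=(i\Omega-\Delta)z+\tfrac12(h-\bar hz^2).\tag{2}$$
With $z=\sqrt p\,e^{i\phi}$ this reads
$$\dot p=-2\Delta p+(1-p)(Kp+F\sqrt p\cos\phi),\qquad \dot\phi=\Omega-\frac{F(1+p)}{2\sqrt p}\sin\phi.\tag{3}$$

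Let $z(t)$ be a limit cycle of period $T=2\pi/\nu$, and let $\rho(\omega)$ be the mean frequency of Eq. (1). Cluster $n$ is the plateau
$$I_n=\{\omega:\rho(\omega)=n\nu\}.$$
Its laboratory frequency is $\omega_n=\omega_{\rm F}+n\nu$. Thus $n=0$ is the forced cluster, $n=1$ the mutually entrained cluster, and the others are the resonance clusters. The plateau has width $\gamma_n$ and holds a fraction $m_n=\int_{I_n}g\,d\omega$ of the population. It is *populated* if $\gamma_n>0$.

The variable $u=e^{i\theta}$ satisfies a Riccati equation. It is the ratio $\psi_1/\psi_2$ for the Dirac system
$$\dot\psi=\frac12\begin{pmatrix}i\omega&h\\ \bar h&-i\omega\end{pmatrix}\psi,\tag{4}$$
whose monodromy matrix is denoted by $M(\omega)\in SU(1,1)$. We use the following standard facts [7,11].

* The function $\rho$ is continuous and nondecreasing, and $|\rho-\omega|\le\max|h|$.
* The $I_n$ are compact intervals whose union is $\{|{\rm tr}\,M|\ge2\}$. Their end points are the periodic ($n$ even) or antiperiodic ($n$ odd) eigenvalues of the self-adjoint problem (4).
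* $I_n$ is a single point exactly when $M=\pm I$ there.
* For large $|\omega|$ with $|{\rm Im}\,\omega|\le1$, integration by parts gives $M=e^{i\omega T\sigma_3/2}+O(1/\omega)$, where $\sigma_3={\rm diag}(1,-1)$. Likewise, $\omega=n\nu+O(1/n)$ on $I_n$.

For $\Delta=0$ and $\Omega>F$, the unit circle is a periodic orbit $z=x(t)$ of Eq. (2):
$$\dot x=V_0(x)\equiv\tfrac F2(1-x^2)+i\Omega x,\qquad x=-i\,\frac{e^{i\nu_0t}-a}{1-ae^{i\nu_0t}},\tag{5}$$
where $\nu_0=\sqrt{\Omega^2-F^2}$ and $a=F/(\Omega+\nu_0)$. Since $\cos\phi$ has zero time average, its Floquet multiplier is $e^{-KT}$. It therefore continues to an attracting cycle that is analytic in $\Delta$. This cycle is the state studied below.

### B. Results

**Result 1.** *Let $K>0$ and $\Omega>F>0$. There is $\Delta_0>0$ such that every cluster $n\in\mathbb Z$ is populated for $0<\Delta\le\Delta_0$. Moreover, there is $\sigma=\ln(1/a)+O(\Delta)$ such that, as $n\to+\infty$ and uniformly in $\Delta$,*
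$$\gamma_n\sim\frac{4K\nu}{F}e^{-\sigma n},\qquad \gamma_{-n}\sim\frac{KF}{\nu n^2}\,|1+\Xi_n|\,e^{-\sigma n},\tag{6}$$
*where*
$$\Xi_n=-\frac{2i\nu n}{K(\zeta-\ln n)^2},\qquad \zeta=\frac{K^2+\nu_0^2}{\Delta(K+i\Omega)}.$$
*In particular, at fixed $\Delta$,*
$$m_n\sim\frac{4K\Delta}{\pi F\nu}\,\frac{e^{-\sigma n}}{n^2},\qquad m_{-n}\sim\frac{2F\Delta}{\pi\nu^2}\,\frac{e^{-\sigma n}}{n^3\ln^2n}.\tag{7}$$

Continuity from $\Delta=0$ handles any finite set of clusters (step 1). The remaining clusters are exponentially small and are controlled through the singularity of $z$ in complex time (steps 2–5). In the proof, $c$ and $C$ are positive constants independent of $\Delta$ and $n$, and every $o(1)$ is uniform in $\Delta$.

**1. No plateau closes at $\Delta=0$.** We use a monodromy argument of the kind applied by Alexandrov and Glutsyuk [12] to a deformed Josephson model. Take $x$ as the independent variable in Eq. (4), with $h=Kx+F$ and $\bar h=K/x+F$. Then $M$ is the monodromy around the unit circle, which encloses two Fuchsian singular points, $x=0$ and $x=ia$.

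The residue at $x=0$ is nilpotent, so the local monodromy has eigenvalues $1,1$. At $x=ia$ we have $V_0'=i\nu_0$, and the residue has eigenvalues $\pm\kappa/2$ with
$$\kappa^2=(\omega^2-K^2-F^2+2iK\nu_0)/\nu_0^2 .$$
For real $\omega$, $\kappa$ is not real. The eigenvalues $e^{\pm i\pi\kappa}$ of this local monodromy therefore differ from $\pm1$. The product of the two local monodromies cannot be $\pm I$, so $M\ne\pm I$ for all real $\omega$.

**2. The singularity for $\Delta>0$.** Continue $z$ and $w=\bar z$ analytically in $t$, and put $\tilde h=Kw+F$. At $\Delta=0$ we have $w=1/x$. The only singularities in the upper half plane are then poles of $w$ at $t=is_0$ (mod $T$), where $s_0=\nu_0^{-1}\ln(1/a)$. On compact sets that avoid the vertical half-lines above these poles, small $\Delta$ is a regular perturbation.

Near the pole, use $W=1/w$ and $v=z-W$. Equation (2) and its conjugate become
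$$\dot W=V\equiv V_0(W)+\Delta W+\tfrac K2v,\qquad \dot v=-\frac{Kv^2}{2W}+bv-2\Delta W,$$
with $b=b_0-\Delta-Fv/2$ and $b_0=i\Omega-K-FW$.

In the regular region $v=\Delta D(W)+O(\Delta^2)$, where $D$ solves $V_0D'=b_0D-2W$ and is single valued on the unit circle. This solution is unique, because one circuit multiplies homogeneous solutions by $e^{-KT}$. Substitution verifies that
$$D(W)=\frac{F(K+i\Omega)-2(K^2+\Omega^2)W+F(K-i\Omega)W^2}{K(K^2+\nu_0^2)} .$$
Put $Y=F/(Kv)$ and $Y_0=F/(K\Delta D)$, so that $Y_0(0)=\zeta$. As functions of $W$ they satisfy
$$VY'=\frac F{2W}-bY+\frac{2K\Delta}FWY^2,\qquad V_0Y_0'=-b_0Y_0+\frac{2K\Delta}FWY_0^2.\tag{8}$$

Fix a small $r$ such that, for $|W|\le r$, $V_0$ is close to $F/2$ and $\Delta Y_0$ stays in a compact subset of the open lower half plane. The arc $|W|=r$, $|\arg W+\pi/2|\le7\pi/8$ lies in the regular region. We follow $Y$ inward from this arc along rays, writing
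$$L=\ln(r/|W|),\qquad \Lambda=\Delta^{-1}+L,\qquad Y=Y_0-L+E.$$
The choice of $r$ gives $|Y_0-L|\ge2c\Lambda$. As long as $|E|\le c\Lambda$, we have $|Y|\asymp\Lambda$ and $v=O(1/\Lambda)=O(\Delta)$. Then $V-V_0$ and $b-b_0$ are $O(\Delta)$, while
$$F/(2V)=1+O(|W|+1/\Lambda),\qquad \Delta|W|\Lambda=O(1).$$
Subtracting the expressions for $Y'$ and $Y_0'$ in Eq. (8) yields
$$|dE/dL|\le C/\Lambda+Ce^{-L}(1+L+|E|).$$
Since $E=O(1)$ at $L=0$, Gronwall's inequality gives
$$|E|\le C[1+\ln(1+\Delta L)]\le C\Delta\Lambda.$$
For small $\Delta$ this improves the assumed bound, which therefore holds for all $L$. Hence $Y$ is holomorphic in the sector, and $Y=(\zeta+\ln|W|)[1+o(1)]$ as $W\to0$.

The time $t=\int dW/V$ has a limit $t_*=is_0+O(\Delta)$ at $W=0$. Shift the real time origin so that $t_*=is$, and put $\sigma=\nu s$ and $\tau=t-is$. Then
$$\tau=(2W/F)[1+O(|W|+1/\Lambda)].$$
The map $\ln W\mapsto\ln\tau$ is $C^1$-close to a translation. It can thus be inverted for $|\arg\tau+\pi/2|\le3\pi/4$, $|\tau|\le r/F$.

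Together with the regular region, this continues $z$ and $w$ holomorphically to
$$\mathcal D=\{|{\rm Re}\,t|\le T/2,\ 0\le{\rm Im}\,t\le s+|{\rm Re}\,t|\}\setminus\{is\}$$
and, periodically, to its translates. In $\mathcal D$ we have $z=O(1)$ and $w=O(1/\tau)$. As $\tau\to0$,
$$w=\frac{2}{F\tau}[1+o(1)],\qquad z=\frac{F\,[1+o(1)]}{K(\zeta+\ln|\tau|)}+O(\tau).\tag{9}$$
Since $\zeta$ has a fixed nonreal direction, $|\zeta-L|\asymp|\zeta|+L$ for $L\ge0$.

**3. The width from a mismatch.** Take $\omega_*\in I_n$ with $\lambda=|\omega_*|$ large. Suppose that a solution of the Riccati equation has $u(0)=O(1/\lambda)$ and $u(T)-u(0)=\eta=o(1)$. We claim that
$$\gamma_n=\frac4T|\eta|\,[1+o(1)].\tag{10}$$
Conjugate $M(\omega)$ by a fixed matrix $I+O(1/\lambda)$ in $SU(1,1)$ that moves $u(0)$ to $0$. Call the first row of the result $(A,B)$. Then $|B(\omega_*)|=|\eta|[1+o(1)]$. Because $|A|^2-|B|^2=1$, the plateau condition is $|{\rm Im}\,A|\le|B|$.

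The large-$\omega$ form of $M$ and Cauchy's estimate give, on $I_n$,
$$\partial_\omega{\rm Im}\,A=(-1)^nT/2+o(1),\qquad \partial_\omega B=o(1).$$
Across $I_n$, the quantity $(-1)^n{\rm Im}\,A$ rises from $-|B|$ to $|B|$. Hence $\gamma_n[T/2+o(1)]=2|B(\omega_*)|$, which is Eq. (10).

**4. Calculation of the mismatch.** For $\omega_*=-\lambda$, the Riccati equation is
$$\dot u=-i\lambda u+\tfrac12(f-\tilde fu^2)\tag{11}$$
with $(f,\tilde f)=(h,\tilde h)$. For $\omega_*=\lambda$, the complex conjugate of $u$ obeys Eq. (11) with $(f,\tilde f)=(\tilde h,h)$, and we work with it instead.

Let $\Gamma$ be the V-shaped path with vertex $\tau=-i/\lambda$ whose arms rise at $45^\circ$ to ${\rm Re}\,t=\pm T/2$. It is oriented from left to right. Let $u_L$ and $u_R$ be the solutions that vanish at the tops of the left and right arms. Follow each to the vertex and then down the imaginary axis to $t=0$. Solutions of Eq. (11) are single-valued meromorphic functions on the translates of $\mathcal D$, so $u_L(t)=u_R(t+T)$. The mismatch of $u_R$ is therefore $\eta=u_L(0)-u_R(0)$.

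Along these paths $|\tau|\ge c/\lambda$, and the propagator $e^{-i\lambda(t-t')}$ decays at a rate of at least $c\lambda$ per unit length. Set $\mu=1/|\tau|$ for $\omega_*>0$ and $\mu=1$ for $\omega_*<0$. Then
$$f=O(\mu),\qquad \tilde f=O\big(1/(\mu|\tau|)\big),\qquad \mu(t')\le C\mu(t)(1+\lambda|t-t'|).$$
Variation of constants gives $u=O(\mu/\lambda)$. This bound propagates, since it makes $\tilde fu^2=O(\mu/\lambda)$, which is small compared with $\mu$. In particular, $u_R(0)=O(1/\lambda)$.

Below the vertex, $e^{i\lambda\tau}(u_L-u_R)$ has logarithmic derivative $-\frac12\tilde f(u_L+u_R)$, whose integral is $O(\lambda^{-1}\ln\lambda)$. Consequently,
$$|\eta|=e^{-\lambda s}|J|\,[1+o(1)],\qquad J=\frac12\int_\Gamma e^{i\lambda\tau}(f-\tilde fu^2)\,dt,\tag{12}$$
where $u=u_L$ on the left arm and $u=u_R$ on the right.

On $\Gamma$ we have $|e^{i\lambda\tau}|\le Ce^{-c\lambda|\tau|}$. The part $|\tau|>\lambda^{-1/2}$ thus contributes less than any power of $1/\lambda$. Up to exponentially small terms,
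$$\int_\Gamma e^{i\lambda\tau}\frac{d\tau}\tau=2\pi i,\qquad \int_\Gamma e^{i\lambda\tau}d\tau=0.$$

*Case $\omega_*>0$.* The quadratic term contributes $O(1/\lambda)$, and Eq. (9) gives
$$J=\frac{2\pi iK}F[1+o(1)].\tag{13}$$

*Case $\omega_*<0$.* Put $\delta=F/[K(\zeta-\ln\lambda)]$, which is $O(1/\ln\lambda)$. On the part $|\tau|\le\lambda^{-1/2}$ of $\Gamma$, Eq. (9) implies
$$z=\delta\,[1+o(1)(1+\lambda|\tau|)]+O(\tau).$$
Integrate the term containing $h$ by parts, using $\dot h=K[F/2+O(z)-\tilde hz^2/2]$. The constant $F/2$ drops out, and
$$\frac12\int_\Gamma e^{i\lambda\tau}h\,dt=\frac{2\pi iK}F\cdot\frac{K\delta^2}{2i\lambda}+o\!\left(\frac{|\delta|^2}\lambda+\frac1{\lambda^2}\right).$$
Since $h\to F$ as $\tau\to0$, variation of constants also gives $u=[F+o(1)]/(2i\lambda)$ on this part of $\Gamma$. Hence
$$-\frac12\int_\Gamma e^{i\lambda\tau}\tilde hu^2\,dt=\frac{2\pi iK}F\cdot\frac{F^2}{4\lambda^2}[1+o(1)].$$
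Adding the two terms, with $\lambda=n\nu+O(1/n)$ on $I_{-n}$, we obtain
$$J=\frac{2\pi iK}{F}\cdot\frac{F^2}{4n^2\nu^2}\big[1+\Xi_n+o(1+|\Xi_n|)\big].\tag{14}$$

**5. The two contributions cannot cancel.** The number $-i\zeta^{-2}$ is a positive multiple of $-i(K+i\Omega)^2$, whose real part $2K\Omega$ is positive. There is therefore a fixed $\varepsilon>0$ such that ${\rm Re}\,\Xi_n>0$ whenever $\ln n\le\varepsilon|\zeta|$. In the opposite case $|\Xi_n|\ge cn/\ln^2n$. In both cases
$$|1+\Xi_n|\ge c(1+|\Xi_n|)$$
for large $n$, so the error in Eq. (14) is relatively small.

Equations (10) and (12)–(14) now give Eq. (6). Multiplication by $g(\pm n\nu)\sim\Delta/(\pi n^2\nu^2)$ gives Eq. (7).

By uniformity, there is one $N$ such that $\gamma_n>0$ for all $|n|>N$ and all small $\Delta$. The plateaus with $|n|\le N$ lie in a bounded range of $\omega$. By step 1 and continuity, $M\ne\pm I$ in that range once $\Delta_0$ is small enough. ∎

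## III. Broad Distributions and Strong Coupling

### A. The Oscillating State

After multiplication by $(1-p)^{-2}$, the vector field (2) has divergence
$$(1-p)^{-2}\left[K-2\Delta\,\frac{1+p}{1-p}\right].\tag{15}$$
This is negative for $p>p_H\equiv(K-2\Delta)/(K+2\Delta)$. Suppose that
$$K>2\Delta,\qquad 2F<(K-2\Delta)\sqrt{p_H},\qquad FK<\Omega\sqrt{K^2-4\Delta^2}.\tag{16}$$
By Eq. (3), $\dot p>0$ at $p=p_H$, $\dot p<0$ at $p=1$, and $\dot\phi>0$ in between. The Poincaré–Bendixson theorem and Dulac's criterion then give exactly one cycle in this annulus. It is hyperbolic and attracting, since the logarithm of its multiplier is the time integral of the bracket in Eq. (15).

Conditions (16) persist as $\Delta$ is lowered, while the annulus shrinks to the unit circle. The cycle is thus the continuation of the one in Sec. II. For $\Omega>F$, the conditions hold at all sufficiently large $K$.

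### B. Results

We first continue the state away from small $\Delta$.

**Result 2.** *Consider all cycles that can be reached from those of Result 1 by continuation, through hyperbolic cycles, in $(K,F,\Omega,\Delta)$. Outside a parameter set of Lebesgue measure zero, every cluster is populated on each of them. In the region (16), with $K,F,\Omega$ fixed, at most countably many values of $\Delta$ are exceptional.*

Hyperbolic cycles and their periods depend analytically on the parameters. After time is rescaled by $T$, so does the Dirac operator $H$ of Eq. (4), with periodic or antiperiodic conditions. The two end points of $I_n$ are separated from its other eigenvalues. Their rank-two spectral projection $\Pi$ is therefore analytic, even where they coincide, and so is
$$\gamma_n^2=2\,{\rm tr}(H^2\Pi)-({\rm tr}\,H\Pi)^2.$$
By Result 1, this function is not identically zero on any connected family under consideration. Its zero set has measure zero. On a segment in the $\Delta$ direction within the region (16), the zero set is discrete. The union over $n$ proves both statements. ∎

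Next we vary the coupling and consider the total resonant fraction $R=\sum_{n\ne0,1}m_n$.

**Result 3.** *Fix $\Delta>0$ and $\Omega>F>0$. For $K\le2\Delta$ there is no limit cycle, and the stationary states have no resonance clusters. On the cycle of Sec. III A,*
$$R\sim\frac{4\sqrt2\,F\Delta}{\pi K^2}\qquad(K\to\infty).\tag{17}$$

The first statement follows from Eq. (15) and Dulac's criterion, since a constant $h$ produces only the plateau $\rho=0$.

For large $K$, put $q=K(1-p)$. Equation (3) becomes $K^{-1}\dot q=2\Delta-q+O(1/K)$, with a smooth remainder. Fenichel's theorem on attracting slow manifolds [13] gives an invariant circle $q=2\Delta+O(1/K)$, with the error bounded in $C^3$. It lies in the annulus, so it is the cycle.

Write $h=|h|e^{i\chi}$, $\beta=\theta-\chi$, and $e_\pm=\dot\chi\pm|h|$. Then, together with two time derivatives,
$$e_\pm=\Omega\pm(K-\Delta)-F\sin\phi\pm F\cos\phi+O(1/K).$$
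Each of $e_\pm$ sweeps a window of length $2\sqrt2F+o(1)$. With $y=\tan(\beta/2-\pi/4)$, Eq. (1) becomes
$$2\dot y=(\omega-e_+)+(\omega-e_-)y^2.\tag{18}$$

For $\max e_-\le\omega\le\min e_+$, the interval $|\beta|\le\pi/2$ is trapping, so $\omega\in I_1$. We treat $\omega>\min e_+$; the other side follows by reflection. Fix a small $\varepsilon>0$, on which the constants may now depend.

*Cluster numbers.* Let $\omega\ge\min e_++\varepsilon$. Then $2\dot y\ge\varepsilon/2+Ky^2$ during a time interval of fixed length. Also, $\beta$ never crosses $-\pi/2$ (mod $2\pi$) backward. Hence $\rho\ge c\sqrt K$, and only resonance clusters, with $n\ge c\sqrt K$, occur.

*Inside the window.* Let $\min e_++\varepsilon\le\omega\le\max e_+-\varepsilon$. During a time interval $S$ of fixed length, $e_+-\omega\ge\varepsilon/2$ and $\omega-e_-\ge K$. The linear system for $y=-\xi_1/\xi_2$ is
$$2\dot\xi_1=(e_+-\omega)\xi_2,\qquad 2\dot\xi_2=(\omega-e_-)\xi_1 .$$
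It is unitarily equivalent to Eq. (4), and its coefficients are positive on $S$. By comparison, its transfer matrix from any $t_1$ in the first third of $S$ to any $t_2$ in the last third has norm at least $e^{c\sqrt K}$.

If $\omega$ lies on no plateau, $M$ is elliptic, and the Riccati equation has a periodic solution with $|u|<1$. Define
$$G=\frac1{\sqrt{1-|u|^2}}\begin{pmatrix}1&u\\ \bar u&1\end{pmatrix},\qquad X=\frac{1+|u|^2}{1-|u|^2}.$$
The transfer matrix of Eq. (4) is $G(t_2)UG(t_1)^{-1}$, with $U$ diagonal and unitary. Its squared norm is at most $4X(t_1)X(t_2)$. Integration over $t_1$ and $t_2$ gives $\int_0^TX\,dt\ge ce^{c\sqrt K}$.

The diagonal part of $G^{-1}\sigma_3G$ is $X\sigma_3$. First-order perturbation of ${\rm tr}\,M=2\cos(\rho T/2)$ therefore gives a formula of Johnson–Moser type [14],
$$\rho'(\omega)=\frac1T\int_0^TX\,dt\ge ce^{c\sqrt K}.$$
Across the window $\rho$ increases by only $O(K)$. The plateaus thus fill this range except for a set of length $O(Ke^{-c\sqrt K})$.

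*Beyond the window.* Let $d=\omega-\max e_+\ge\varepsilon$. Put
$$P=\omega-e_+\asymp d,\qquad Q=\omega-e_-\asymp d+K,\qquad k=\sqrt{PQ}.$$
The substitution $y=\sqrt{P/Q}\,\tan(\vartheta/2)$ turns Eq. (18) into
$$\dot\vartheta=k+\alpha\sin\vartheta,\qquad \alpha=\tfrac12\,\partial_t\ln(Q/P).$$
Here $\alpha$, $\dot\alpha$, and $\dot k/k$ are $O(1/d)$. One integration by parts gives
$$\vartheta(T)-\vartheta(0)=\Phi(\omega)+O\!\left(\frac1{dk}\right),\qquad \Phi=\int_0^Tk\,dt,\qquad \Phi'\asymp\frac{d+K}k .$$
On $I_n$, the left side equals $2\pi(n-1)$ for some solution, so $k\asymp n$. The part of $I_n$ in this range then has length $O\big(1/[d(d+K)]\big)=O(n^{-2})$. Summation over $n\ge c\sqrt K$ gives a total of $O(K^{-1/2})$.

The transition ranges that were left out have length $O(\varepsilon)$. Letting $K\to\infty$ and then $\varepsilon\to0$, we find that the resonance plateaus have total length $2\sqrt2F+o(1)$ on each side. All but $o(1)$ of this length lies in the windows. There $g\sim\Delta/(\pi K^2)$, and $g$ is smaller farther out. This proves Eq. (17). ∎

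## IV. Discussion

The resonance rule was found numerically [2], observed experimentally [3], and proved to be necessary [7]. Results 1 and 2 show that, for the states considered here, it is also sufficient: always for narrow distributions, and for almost all parameters otherwise.

Equation (7) makes the clustering one-sided, with
$$\frac{m_{-n}}{m_n}\sim\frac{F^2}{2K\nu\,n\ln^2n}.$$
The favored side lies beyond the mutually entrained cluster, where the experimental clusters $n=2,3,4$ were found. In the narrow limit, both the spacing $\nu_0$ and the decay exponent $\ln(1/a)$ decrease as $F$ approaches $\Omega$. This agrees qualitatively with the more numerous and more closely spaced clusters seen at stronger forcing [3].

That complex singularities govern exponentially small spectral gaps is a classical idea [15,16], and gap asymptotics are known for Dirac operators with prescribed coefficients [17]. Here the singularity has to be found from the nonlinear equation for the order parameter. An arbitrarily small heterogeneity turns the pole of the homogeneous problem into a logarithmic branch point. Its contribution $\Xi_n$ dominates the clusters on the forced side once $n\gg\Delta^{-2}$. The two limits $\Delta\to0$ and $n\to\infty$ therefore do not commute, and the absence of cancellation in step 5 is what keeps every cluster populated.

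Result 3 establishes the need for intermediate coupling in the phase model. The resonant fraction is zero at weak coupling, positive at large finite coupling, and zero in the limit. At strong coupling, almost all oscillators in two windows at the edges of the mutually entrained cluster are resonantly locked. The leading size of this fraction does not depend on the detuning.

The proofs concern the infinite Lorentzian population with sinusoidal coupling. They do not cover finite arrays or the full electrochemical kinetics. We have not obtained an explicit value of $\Delta_0$, located the optimal coupling, or decided whether the exceptional set in Result 2 is empty. Other populations with a periodic Ott–Antonsen order parameter lead to the same Dirac problem, and the complex-time method may give their cluster sizes as well.
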